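\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[On the covering theorem for non-separable homothets]{On the Covering Theorem by A.~Akopyan, A.~Balitskiy, and M.~Grigorev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2016, A.~Akopyan, A.~Balitskiy, and M.~Grigorev proved that a non-separable family of homothets $o_i+\tau_iK$ of a convex body $K\subset\mathbb{R}^d$ fits into a translate of $\frac{d+1}{2}\left(\sum\tau_i\right)K$, and that $d$ may be replaced here by the Minkowski asymmetry of $K$. This note gives a simpler, self-contained proof of both statements. We normalize $\sum\tau_i=1$ and show, by averaging a single inequality, that the family lies in a translate of $(1-\beta)K+\beta(-K)$ for some $\beta<\frac12$. It then remains to cover $-K$ by a homothet of $K$.
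\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\mathbb{R}^d$ be a convex body, and let $\mathcal{K}$ be a family of its homothets $K_i=o_i+\tau_iK$, where $\tau_1,\ldots,\tau_n>0$. The family is called \emph{non-separable} if every hyperplane that misses all the $K_i$ also misses $\conv\bigcup\mathcal{K}$. The study of such families began with a question of Erd\H{o}s, which was settled in~\cite{GG}.

\begin{theorem}[A.~W.~Goodman, R.~E.~Goodman, 1945]
\label{thm:goodman}
If $K$ is a Euclidean ball and $\mathcal{K}$ is non-separable, then some translate of $\left(\sum\tau_i\right)K$ contains $\bigcup\mathcal{K}$.
\end{theorem}

K.~Bezdek and Z.~L\'angi~\cite{BL16} extended this to all centrally symmetric bodies. They also showed that it fails for triangles, and that it holds for every $K$ if the covering body is enlarged $d$ times.

The theorem we are concerned with~\cite[Theorem~2.1 and Corollary~2.3]{ABG} improves the last result. It involves the \emph{parameter of asymmetry} $\sigma$ of $K$, which is the least $\mu>0$ such that $-K\subset\mu K$ for a suitable choice of the origin in the interior of $K$. Comparison of volumes shows that $\sigma\ge1$.

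\begin{theorem}[A.~Akopyan, A.~Balitskiy, M.~Grigorev, 2016]
\label{thm:main}
If $\mathcal{K}$ is non-separable, then $\bigcup\mathcal{K}$ is contained in a translate of $\frac{\sigma+1}{2}\left(\sum\tau_i\right)K$, and also in a translate of $\frac{d+1}{2}\left(\sum\tau_i\right)K$.
\end{theorem}

We recall how this is proved in~\cite{ABG}, to make the comparison easy. The starting point is the Goodmans' lemma on segments: if the union of several segments is connected, then it lies in the segment of the same total length centered at their center of mass. That lemma deals with midpoints, whereas $o_i$ divides a projection of $K_i$ in a ratio that depends on the direction. So the proof bounds this ratio using the polar body, computes the shift between two different centers of mass, and checks the two ends of the projection by separate estimates. The inequality $\sigma\le d$ is then obtained by comparing $K$ with a cone. Other routes to the factor $\frac{d+1}{2}$ add a reduction to simplices, through contact points~\cite{ABG} or through Lutwak's containment theorem~\cite{BL24,BL25}.

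Our proof has no lemma on segments, no midpoints, and no ratios. We average one inequality between the right endpoints of the projections, and observe that the result is the support function of a Minkowski combination of $K$ and $-K$. The position of the origin and the asymmetry of $K$ play no role in this step. They enter afterwards, in a single line.

The tools are old. The weighted center and the projection onto a line come from~\cite{GG}, and the use of all directions at once is attributed in~\cite{ABG} to F.~Petrov. Ordering segments and summing with weights is a known way to prove the Goodmans' lemma; for symmetric segments the computation can be found in~\cite[Section~3]{BL25}. The derivation of $\sigma\le d$ from Helly's theorem is classical, see~\cite[Section~2]{DGK}. Our contribution is the inclusion~\eqref{eq:inclusion} below, which we have not seen stated before, and the shortcut it provides.

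Section~\ref{sect:proof} contains the whole proof of Theorem~\ref{thm:main}.

In Section~\ref{sect:polytopes} we note that the same inequality handles polytopes under a weaker hypothesis, and that it is exact for the simplices constructed in~\cite{ABG}.

\section{A Goodmans-type inclusion for arbitrary bodies}
\label{sect:proof}

Replacing $K$ by $\left(\sum\tau_i\right)K$, we assume from now on that $\sum\tau_i=1$. Put
\[
o=\sum_i\tau_io_i,\qquad \beta=\sum_{j<i}\tau_i\tau_j .
\]
Neither depends on the numbering of the bodies. Since $\sum\tau_i^2=1-2\beta$, we have $0\le\beta<\frac12$.

\begin{theorem}
\label{thm:inclusion}
If $\mathcal{K}$ is non-separable, then
\begin{equation}
\label{eq:inclusion}
\bigcup\mathcal{K}\subset o+(1-\beta)K+\beta(-K).
\end{equation}
\end{theorem}

\begin{proof}
Take a non-zero linear function $f$, and let $f(K)=[a,b]$. The segment $f(K_i)$ has length $(b-a)\tau_i$ and right endpoint $b_i=f(o_i)+b\tau_i$. Number the bodies so that $b_1\ge\ldots\ge b_n$. By non-separability, every point of $(b_i,b_1]$ lies in some $f(K_j)$, and necessarily $j<i$. Hence
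\[
b_1\le f(o_i)+b\tau_i+(b-a)\sum_{j<i}\tau_j .
\]
Multiply by $\tau_i$ and sum over $i$:
\begin{equation}
\label{eq:average}
b_1\le f(o)+(1-2\beta)b+\beta(b-a)=f(o)+(1-\beta)b-\beta a .
\end{equation}
On the left is the maximum of $f$ on $\bigcup\mathcal{K}$. On the right is its maximum on the compact convex set $o+(1-\beta)K+\beta(-K)$. As $f$ is arbitrary, \eqref{eq:inclusion} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the origin inside $K$ so that $-K\subset\sigma K$. Since $\sigma\ge1$ and $\beta<\frac12$, inclusion~\eqref{eq:inclusion} gives
\[
\bigcup\mathcal{K}\subset o+\bigl(1+(\sigma-1)\beta\bigr)K\subset o+\frac{\sigma+1}{2}K .
\]
By the next lemma, the last set lies in $o+\frac{d+1}{2}K$.
\end{proof}

\begin{lemma}[H.~Minkowski, J.~Radon]
\label{lem:asymm}
Every convex body $K\subset\mathbb{R}^d$ has $\sigma\le d$.
\end{lemma}

We include the classical proof. It uses Helly's theorem: if every $d+1$ or fewer members of a family of compact convex sets in $\mathbb{R}^d$ have a common point, then all of them do.

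\begin{proof}
For $y\in K$, shrink $K$ towards $y$ to get $C_y=\frac{1}{d+1}(y+dK)$. For any $y_0,\ldots,y_d\in K$, the point $\frac{1}{d+1}\sum y_k$ belongs to each of $C_{y_0},\ldots,C_{y_d}$, because a sum of $d$ points of $K$ lies in $dK$. So all the $C_y$ have a common point. It is interior to $K$, as one sees by taking $y$ interior. With this point as the origin, $0\in y+dK$ for all $y\in K$, that is, $-K\subset dK$.
\end{proof}

\begin{remark}
For $d=1$, Theorem~\ref{thm:inclusion} is precisely the Goodmans' lemma. For $K=-K$, the right-hand side of~\eqref{eq:inclusion} is $o+K$, so Theorem~\ref{thm:goodman} and its extension to symmetric bodies are special cases as well.
\end{remark}

\begin{remark}
The optimal factor for non-separable families appears to be still unknown, and the present argument does not determine it. Y.~Lian, F.~Xue, and Q.~Yuan~\cite{LXY} recently showed that it exceeds $1.063$ in the plane.
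\end{remark}

\section{A sharp form of the estimate for polytopes}
\label{sect:polytopes}

When $K$ is a polytope, it is enough to forbid separation by hyperplanes parallel to its facets. Under this hypothesis the factor $\frac{d+1}{2}$ was obtained for simplices in~\cite[Theorem~3.1]{ABG}, and was transferred to all polytopes in~\cite[Corollary~1]{BL25}. Both results follow at once from~\eqref{eq:average}. We keep the normalization $\sum\tau_i=1$.

\begin{theorem}
\label{thm:polytope}
Let $K$ be a polytope. Assume that a hyperplane parallel to a facet of $K$ misses $\conv\bigcup\mathcal{K}$ whenever it misses all the $K_i$. Then $\bigcup\mathcal{K}$ lies in a translate of $\bigl(1+(\sigma-1)\beta\bigr)K$, and hence in a translate of $\frac{d+1}{2}K$.
\end{theorem}

\begin{proof}
Choose the origin inside $K$ so that $-K\subset\sigma K$. Let $f\le b$ be the inequality defining a facet of $K$, and let $f(K)=[a,b]$; then $-a\le\sigma b$. The proof of~\eqref{eq:average} used only the level hyperplanes of $f$, so
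\[
f\le f(o)+\bigl(1+(\sigma-1)\beta\bigr)b\quad\text{on }\bigcup\mathcal{K}.
\]
Taken over all facets, these inequalities define the polytope $o+\bigl(1+(\sigma-1)\beta\bigr)K$. The second claim follows from $\beta<\frac12$ and Lemma~\ref{lem:asymm}.
\end{proof}

\begin{remark}
The sum $\sum\tau_i^2=1-2\beta$ also occurs, up to scaling, inside the computation in~\cite{ABG}, where it is estimated away. Keeping it makes the bound exact on the examples of that paper. For $n$ equal simplices we have $\beta=\frac{n-1}{2n}$, so Theorem~\ref{thm:polytope} gives a covering simplex at most
\[
n\bigl(1+(d-1)\beta\bigr)=1+\frac{(d+1)(n-1)}{2}
\]
times as large as one member. The families in~\cite[Section~3]{ABG} consist of $n=dN+1$ equal simplices, with $N$ a positive integer, and their smallest covering simplex is $1+\frac{d(d+1)}{2}N$ times as large as one member. The two numbers coincide.
\end{remark}

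\end{document}
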